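\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Der}{{\rm Der}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of rigidity for Chevalley groups]{A short proof of rigidity for Chevalley groups over rings with few derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of I.~Rapinchuk's theorem that every finite-dimensional representation in characteristic zero of an elementary Chevalley group of rank $\geq 2$ over a ring with few derivations, such as $\Z[X]$, has a standard description. The proof takes the Jordan decomposition of the images of the root elements. The logarithms of the unipotent parts define a representation of a current Lie algebra, and the semisimple parts generate a finite group. Algebraic rings, Steinberg groups and $K_2$ are not needed, and neither is the invertibility of $2$ or $3$.
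\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

This paper gives a direct proof of the main theorem of I.~Rapinchuk \cite{Curves}. That theorem describes the finite-dimensional representations of $SL_n(\Z[X])$ for $n \geq 3$, and of other higher rank Chevalley groups over similar rings.

Results of this kind begin with Bass, Milnor, and Serre \cite{BMS}, who derived the rigidity of $SL_n(\Z)$ from the congruence subgroup property. Steinberg \cite{Stb2} later obtained it from the commutator relations between elementary matrices. Shenfeld \cite{Sh} treated the completely reducible representations of $SL_n(\Z[X_1, \dots, X_k])$. Following an idea of Kassabov and Sapir \cite{KS}, Rapinchuk \cite{IR} attached an algebraic ring to a representation of an elementary Chevalley group and proved a conditional rigidity theorem over general rings. In \cite{Curves} he showed that the condition always holds if the ring has few derivations.

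We now fix the setting. Let $K$ be an algebraically closed field of characteristic $0$, let $\Phi$ be a reduced irreducible root system of rank $\geq 2$, and let $G$ be the simply connected Chevalley--Demazure group scheme of type $\Phi$, with root subgroups $e_\alpha \colon \mathbb{G}_a \to G$. For a commutative ring $R$, the groups $e_\alpha(R)$ generate the elementary subgroup $E(\Phi,R) \subset G(R)$. A representation
$$
\rho \colon E(\Phi,R) \to GL_m(K)
$$
has a {\it standard description} if it agrees on a subgroup of finite index with $\sigma \circ F$, where $F \colon E(\Phi,R) \to G(B)$ is induced by a ring homomorphism $f \colon R \to B$ with Zariski-dense image in a finite-dimensional commutative $K$-algebra $B$, and $\sigma \colon G(B) \to GL_m(K)$ is a morphism of algebraic groups. Let $H$ be the Zariski closure of the image of $\rho$, and let $U$ be the unipotent radical of its identity component $H^\circ$. The condition mentioned above concerns the center $Z(H^\circ)$:
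\begin{equation}\tag{Z}
Z(H^\circ) \cap U = \{e\}.
\end{equation}
Finally, for a ring homomorphism $g \colon R \to K$, let $\Der^g(R,K)$ be the $K$-vector space of additive maps $\delta \colon R \to K$ with $\delta(ab) = \delta(a)g(b) + g(a)\delta(b)$.

\begin{thm}\label{T-Main}
Let $R$ be a commutative ring with $\dim_K \Der^g(R,K) \leq 1$ for every ring homomorphism $g \colon R \to K$. Then every representation $\rho \colon E(\Phi,R) \to GL_m(K)$ has a standard description, and $H^\circ$ satisfies {\rm (Z)}.
\end{thm}

\begin{remark}
(a) This is \cite[Theorem 1.1]{Curves}, where it is also assumed that $2 \in R^\times$ if $\Phi$ contains $\mathsf{B}_2$, and that $2, 3 \in R^\times$ if $\Phi = \mathsf{G}_2$. We do not need these assumptions.

(b) The proof describes $\rho$ on the whole group: it is the pointwise product of $\sigma \circ F$ and a representation with finite image that commutes with $\sigma \circ F$.
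\end{remark}

\begin{cor}\label{C-Main}
Let $R$ be a localization of $\mathcal{O}[X]$, where $\mathcal{O}$ is a ring of $S$-integers in a number field, or the coordinate ring of a smooth affine curve over a number field. Then every representation $E(\Phi,R) \to GL_m(K)$ has a standard description.
\end{cor}

One further paragraph gives the relative version \cite[Theorem 1.4]{Curves}, again with no assumption on $2$ and $3$. If $R$ is an algebra over a commutative ring $k$, let $\Der^g_k(R,K)$ consist of the elements of $\Der^g(R,K)$ that kill the image of $k$.

\begin{thm}\label{T-Rel}
Suppose that $\dim_K \Der^g_k(R,K) \leq 1$ for every ring homomorphism $g \colon R \to K$. Then the conclusions of Theorem \ref{T-Main} hold for every $\rho$ whose restriction to $E(\Phi,k)$ is completely reducible.
\end{thm}

The only earlier proof of Theorem \ref{T-Main} that we know of is the original one, which has two layers. The first is \cite[Theorem 6.7]{IR}, which derives a standard description from (Z). It uses the structure theory of algebraic rings, a lift of $\rho$ to a Steinberg group, Stein's results on $K_2$ of semilocal rings, and a proof that the resulting abstract homomorphism is a morphism. The second is the verification of (Z) in \cite{Curves}. There a minimal counterexample is excluded by splitting a central extension of $G(B)$, by means of the universal central extension, the description of $K_2$ by symbols, and a vanishing result for regular symbols.

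We use neither layer. Write $\rho(e_\alpha(r)) = d_\alpha(r)u_\alpha(r)$ for the Jordan decomposition. The matrices $\log u_\alpha(r)$ are additive in $r$, so they extend linearly to $R \otimes_{\Z} K$, and $B$ is the quotient by the common kernel. They generate a quotient of a central extension of the Lie algebra $\g \otimes B$, where $\g = \Lie G(K)$. This extension splits by the Leibniz rule, and integration gives $\sigma$, which is a morphism by construction. The matrices $d_\alpha(r)$ generate a finite group. Condition (Z) follows at the end because $\g \otimes B$ has no center. The argument is the same for all root systems and quotes only textbook facts.

Several ingredients are borrowed, although we prove all of them. Extracting a rational representation directly from the relations goes back to \cite{Stb2}, and recovering a ring from commutators of root elements is the idea of \cite{KS} and \cite{IR}. We take from \cite{Curves} both Lemma \ref{L-Mono} and the insight that the hypothesis on $R$ serves to split a central extension. Lemma \ref{L-Nilp} is classical (cf.\ \cite[Chapter 7]{Seg}). Lemma \ref{L-Central} is a familiar argument for root-graded Lie algebras (cf.\ \cite{KL}, \cite{BM}), and Lemma \ref{L-Split} is an easy case of Kassel's formula $H_2(\g \otimes B) = \Omega^1_{B/K}/dB$ \cite{Kas}. The proof of Lemma \ref{L-Finite} uses Tavgen's rank reduction trick \cite[Proposition 1]{Tav} (see also \cite{VSS}).

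After some preliminaries in \S\ref{S-2}, we construct representations of $G(B)$ from Lie algebra relations in \S\ref{S-3}. In \S\ref{S-4} we study the two Jordan components. The theorems are proved in \S\ref{S-5} and the corollary in \S\ref{S-6}.

\vskip2mm

\noindent {\bf Notations and conventions.} Rings are commutative and unital, and the zero ring is allowed. We put $\Gamma = E(\Phi,R)$. Group commutators are written $(x,y) = xyx^{-1}y^{-1}$, and square brackets denote Lie brackets. Algebraic groups are affine over $K$ and are identified with their $K$-points. For a finite-dimensional $K$-algebra $B$, Weil restriction makes $G(B)$ an algebraic group with Lie algebra $\g \otimes B = \g \otimes_K B$.

\section{A brief review of root subgroups and nilpotent groups}\label{S-2}

Let $X_\alpha \in \g$ be the root vector tangent to $e_\alpha$, let $s_\alpha$ be the reflection in $\alpha$, and put $w_\alpha = e_\alpha(1)e_{-\alpha}(-1)e_\alpha(1)$. Over any ring, the homomorphisms $e_\alpha$ satisfy
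\begin{align}
(e_\alpha(a), e_\beta(b)) &= \prod_{i,j \geq 1} e_{i\alpha + j\beta}(N^{i,j}_{\alpha,\beta}\, a^i b^j) \qquad (\beta \neq -\alpha), \label{E-Comm}\\
w_\alpha e_\beta(b) w_\alpha^{-1} &= e_{s_\alpha\beta}(\pm b), \label{E-Weyl}
\end{align}
with integers $N^{i,j}_{\alpha,\beta}$ independent of the ring \cite[Chapter 3]{Stb1}. Here and below, anything indexed by a nonzero vector that is not a root is trivial. If $\alpha + \beta \in \Phi$, then $N_{\alpha,\beta} := N^{1,1}_{\alpha,\beta}$ is nonzero and $[X_\alpha, X_\beta] = N_{\alpha,\beta}X_{\alpha+\beta}$.

Given an ordering of $\Phi$, let $\Gamma^+$ and $\Gamma^-$ be generated by the positive and by the negative root subgroups. By (\ref{E-Comm}), each is nilpotent and is the product of its root subgroups in a fixed order. By (\ref{E-Weyl}), the groups $e_{\pm\alpha}(R)$ with $\alpha$ simple generate $\Gamma$. The assumption on the rank enters through the following observation.

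\begin{lemma}\label{L-Roots}
Let $\gamma \in \Phi$. Then
\begin{itemize}
\item[(i)] $\gamma$ is a sum of two roots different from $\pm\gamma$;
\item[(ii)] $\gamma$ is positive and not simple for some ordering of $\Phi$;
\item[(iii)] the groups $e_\beta(R)$ with $\beta \neq \pm\gamma$ generate $\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a positive system $\Phi^+$ in which $\gamma$ is simple, and a simple root $\alpha$ adjacent to $\gamma$ in the Dynkin diagram. For (i), write $\gamma = (\gamma + \alpha) + (-\alpha)$. The root $s_\alpha\gamma$ is positive and not simple, so (ii) holds for the positive system $s_\alpha\Phi^+$. For (iii), note that $e_{\pm\gamma}(R) = w_\alpha e_{\pm s_\alpha\gamma}(R) w_\alpha^{-1}$.
\end{proof}

We freely use the basic theory of algebraic groups in characteristic $0$. In particular, unipotent groups are connected and torsion-free, and the functor $\Lie$ preserves kernels and images. A subgroup generated by closed connected subgroups is closed and connected, and their Lie algebras generate its Lie algebra \cite[2.2 and 7.6]{Bo}. We also use Schur's theorem: if the center of an abstract group has finite index, then its commutator subgroup is finite.

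\begin{lemma}\label{L-Nilp}
Let $P$ be a nilpotent algebraic group, possibly disconnected. Let $D$ be the subgroup generated by its semisimple elements, and $P_u$ the set of its unipotent elements. Then $P_u$ is a subgroup, $P = D \times P_u$, and $(D,D)$ is finite. The projections of an element to $D$ and $P_u$ are its Jordan components.
\end{lemma}
\begin{proof}
The set $P_u$ lies in $P^\circ$, so it is a subgroup by the Lie--Kolchin theorem. Let $d \in P$ be semisimple. Some iterate of the map $x \mapsto (d,x)$ is constant on $P$, so its differential $\Ad(d) - 1$ is nilpotent. This operator is also semisimple, hence zero. Thus $D$ centralizes $P^\circ$. Then $D \cap P^\circ$ is central of finite index in $D$, and $C = (D,D)$ is finite by Schur's theorem.

The image of $D$ in the algebraic group $P/C$ is generated by commuting semisimple elements, so it consists of semisimple elements. Hence $D \cap P_u \subset C \cap P_u = \{e\}$. The Jordan decomposition gives $P = DP_u$, and the lemma follows.
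\end{proof}

\section{On the integration of some Lie algebra relations}\label{S-3}

In this section, $B$ is a finite-dimensional $K$-algebra, and $x_\alpha \colon B \to \gl_m(K)$ $(\alpha \in \Phi)$ are linear maps whose values are nilpotent matrices, such that
\begin{equation}\label{E-Lie}
[x_\alpha(a), x_\beta(b)] = N_{\alpha,\beta}\, x_{\alpha+\beta}(ab) \qquad (\beta \neq -\alpha).
\end{equation}

\begin{prop}\label{P-Int}
If the $K$-algebra $B$ is generated by one element, then there is a morphism of algebraic groups $\sigma \colon G(B) \to GL_m(K)$ with $\sigma(e_\alpha(b)) = \exp x_\alpha(b)$ for all $\alpha \in \Phi$ and $b \in B$.
\end{prop}

We will construct the graph of $\sigma$. Let $\fl$ be the Lie subalgebra of $(\g \otimes B) \oplus \gl_m(K)$ generated by the subspaces
$$
\fl_\alpha = \{ (X_\alpha \otimes b,\ x_\alpha(b)) \mid b \in B \} \qquad (\alpha \in \Phi).
$$
The spaces $X_\alpha \otimes B$ generate $\g \otimes B$, so the first projection $p \colon \fl \to \g \otimes B$ is surjective.

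\begin{lemma}\label{L-Central}
For any $B$, we have $\fl = [\fl,\fl]$, and $\fc = \ker p$ is central in $\fl$.
\end{lemma}
\begin{proof}
By (\ref{E-Lie}), $[\fl_\alpha, \fl_\beta] = \fl_{\alpha+\beta}$ whenever $\beta \neq -\alpha$. With Lemma \ref{L-Roots}(i), this gives $\fl = [\fl,\fl]$. By the Jacobi identity, it also shows that $[\fl_\alpha, \fl_{-\alpha}]$ normalizes $\fl_\beta$ for every $\beta \neq \pm\alpha$. Each of $\fl_{\alpha}$ and $\fl_{-\alpha}$ is the bracket of two such spaces $\fl_\beta$, so it is normalized as well. Thus $\fl_0 = \sum_\alpha [\fl_\alpha, \fl_{-\alpha}]$ normalizes every $\fl_\beta$, and consequently $\fl = \fl_0 + \sum_{\alpha \in \Phi} \fl_\alpha$.

Now $p$ maps $\fl_0$ into the zero weight space of $\g \otimes B$, and maps $\fl_\alpha$ bijectively onto $X_\alpha \otimes B$. Hence $\fc \subset \fl_0$, and $[\fc, \fl_\alpha] \subset \fc \cap \fl_\alpha = 0$ for all $\alpha \in \Phi$.
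\end{proof}

\begin{lemma}\label{L-Split}
If $B$ is generated by one element $t$, then $p$ is an isomorphism.
\end{lemma}
\begin{proof}
Since $\fc$ is central, the adjoint action of $\fl$ factors through $\g \otimes B$. So $\g$ acts on $\fl$ by derivations, trivially on $\fc$, and $p$ is $\g$-equivariant. By Weyl's theorem on complete reducibility, $p$ has a $\g$-equivariant linear section $j$. Then
$$
\omega(v,w) = [j(v), j(w)] - j([v,w])
$$
is a $\g$-invariant alternating map on $\g \otimes B$ with values in $\fc$. Every invariant bilinear form on $\g$ is a multiple of the Killing form $\kappa$, so
$$
\omega(X \otimes a, Y \otimes b) = \kappa(X,Y)\{a,b\}
$$
for an alternating bilinear map $\{\ ,\ \} \colon B \times B \to \fc$. The Jacobi identity in $\fl$ says that the cyclic sum of $\omega([u,v],w)$ is zero. Since $\kappa([X,Y],Z)$ is cyclically symmetric and not identically zero, we get $\{ab,c\} + \{bc,a\} + \{ca,b\} = 0$, that is,
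$$
\{ab,c\} = \{a,bc\} + \{b,ac\}.
$$
This Leibniz rule gives $\{1,c\} = 0$ and, by induction, $\{t^n,c\} = n\{t,t^{n-1}c\}$ for $n \geq 1$. Taking $c = 1$, we find $\{t,t^{n-1}\} = 0$ for all $n \geq 1$. Hence $\{t,B\} = 0$, and then $\{t^n,c\} = 0$ for all $n$ and $c$. So $\omega = 0$, and $j$ is a homomorphism. Finally, $\fl = j(\g \otimes B) \oplus \fc$ and $\fl = [\fl,\fl] \subset j(\g \otimes B)$, which forces $\fc = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-Int}]
The algebra $B$ is a product of, say, $n$ local $K$-algebras with residue field $K$. Reduction modulo the nilradical is a split surjection $G(B) \to G(K)^n$ with unipotent kernel. In particular, $G(B)$ is connected.

Let $L \subset G(B) \times GL_m(K)$ be generated by the closed connected subgroups
$$
\{ (e_\alpha(b),\ \exp x_\alpha(b)) \mid b \in B \} \qquad (\alpha \in \Phi).
$$
Their Lie algebras are the $\fl_\alpha$, so $L$ is closed and connected with Lie algebra $\fl$. By Lemma \ref{L-Split}, the first projection $\pi \colon L \to G(B)$ is surjective with finite kernel.

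Let $L_1$ be the identity component of the kernel of $L \to G(K)^n$. As $\pi(L_1)$ is unipotent, $L_1$ contains no nontrivial torus, so it is unipotent. The isogeny $L/L_1 \to G(K)^n$ is an isomorphism because $G$ is simply connected. Hence $\ker\pi$ is a finite subgroup of $L_1$, and is therefore trivial. So $\pi$ is an isomorphism of algebraic groups, and $L$ is the graph of the required morphism.
\end{proof}

\section{Jordan components of root elements}\label{S-4}

Let $R$ be any ring and $\rho \colon \Gamma \to GL_m(K)$ any representation. For $\alpha \in \Phi$ and $r \in R$, let $d_\alpha(r)$ and $u_\alpha(r)$ be the semisimple and unipotent parts of $\rho(e_\alpha(r))$, and put
$$
x_\alpha(r) = \log u_\alpha(r) \in \gl_m(K).
$$

\begin{lemma}\label{L-Log}
The maps $x_\alpha$ are additive and satisfy {\rm (\ref{E-Lie})} for $a, b \in R$. Moreover, $d_\alpha(a)$ commutes with $x_\beta(b)$ for all $\alpha, \beta \in \Phi$ and $a, b \in R$.
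\end{lemma}
\begin{proof}
Suppose $\beta \neq -\alpha$. Choose an ordering in which $\alpha$ and $\beta$ are positive, and apply Lemma \ref{L-Nilp} to the Zariski closure of $\rho(\Gamma^+)$. It shows that $d_\alpha(a)$ commutes with $u_\beta(b)$, hence with $x_\beta(b)$. It also shows that taking unipotent parts is a homomorphism on $\rho(\Gamma^+)$. So $u_\alpha$ is a homomorphism, and $x_\alpha$ is additive, for every root $\alpha$. Taking unipotent parts in (\ref{E-Comm}), with $na$ and $nb$ in place of $a$ and $b$, we get
$$
\bigl( \exp n x_\alpha(a),\ \exp n x_\beta(b) \bigr) = \prod_{i,j \geq 1} \exp\bigl( n^{i+j} N^{i,j}_{\alpha,\beta}\, x_{i\alpha+j\beta}(a^i b^j) \bigr) \qquad (n \in \Z).
$$
Both sides are polynomials in $n$, and comparing the coefficients of $n^2$ gives (\ref{E-Lie}).

Finally, by (\ref{E-Lie}) and Lemma \ref{L-Roots}(i), $x_{-\alpha}(b)$ is a multiple of $[x_\beta(b), x_\gamma(1)]$ for some roots $\beta, \gamma \neq \pm\alpha$. So it too commutes with $d_\alpha(a)$.
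\end{proof}

Extend each $x_\alpha$ to a $K$-linear map on $A = R \otimes_{\Z} K$. Relation (\ref{E-Lie}) persists by bilinearity. The values are still nilpotent, being linear combinations of commuting nilpotent matrices. The subspace $I = \bigcap_\alpha \ker x_\alpha$ has finite codimension in $A$. It is an ideal by (\ref{E-Lie}), because every root is a sum of two roots. We define
$$
B = A/I,
$$
and let $f \colon R \to B$ be the natural homomorphism. The additive group $f(R)$ spans $B$, so it is Zariski-dense. From now on we regard the $x_\alpha$ as maps on $B$. They are as in \S\ref{S-3}, and
\begin{equation}\label{E-B}
u_\alpha(r) = \exp x_\alpha(f(r)), \qquad \bigcap_{\alpha \in \Phi} \ker x_\alpha = 0.
\end{equation}

\begin{lemma}\label{L-Mono}
If $\dim_K \Der^g(R,K) \leq 1$ for all $g \colon R \to K$, then the $K$-algebra $B$ is generated by one element.
\end{lemma}
\begin{proof}
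Let $\m$ be a maximal ideal of $B$, and let $g \colon R \to B/\m = K$ be induced by $f$. A linear form $\lambda$ on $\m/\m^2$ defines the element $r \mapsto \lambda(f(r) - g(r))$ of $\Der^g(R,K)$. This element determines $\lambda$, since $f(R)$ spans $B$. Hence $\dim_K \m/\m^2 \leq 1$. By Nakayama's lemma, the local factors of $B$ have the form $K[T]/(T^{n_i})$. For distinct $c_i \in K$, the Chinese remainder theorem gives $B \simeq K[T]/\bigl(\prod_i (T - c_i)^{n_i}\bigr)$.
\end{proof}

The next lemma will take care of the semisimple parts.

\begin{lemma}\label{L-Finite}
Let $\tau \colon \Gamma \to GL_m(K)$ be a representation such that every $\tau(e_\alpha(r))$ is semisimple. Then $S = \tau(\Gamma)$ is finite.
\end{lemma}
\begin{proof}
Fix an ordering of $\Phi$, and put $S_\alpha = \tau(e_\alpha(R))$ and $S^\pm = \tau(\Gamma^\pm)$. We first show that the groups $S_\alpha$ are finite. By Lemma \ref{L-Nilp}, applied to the closure of $S^+$, the group $C = (S^+,S^+)$ is finite. A positive root $\gamma$ that is not simple is a sum $\alpha + \beta$ of positive roots. By (\ref{E-Comm}) with $b = 1$, the $N_{\alpha,\beta}$-th power of any element of $S_\gamma$ is congruent modulo $C$ to a product of elements of groups $S_{\gamma'}$ with $\gamma'$ of greater height. By downward induction on the height, the image of $S_\gamma$ in the abelian group $S^+/C$ has finite exponent. Hence $S_\gamma$ has finite exponent. It consists of commuting semisimple matrices, so it is diagonalizable, and therefore finite. By Lemma \ref{L-Roots}(ii), varying the ordering covers all roots. It follows that $S^+$ and $S^-$ are finite too.

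Let $Z$ be the center of $S$. For a simple root $\alpha$, put $M_\alpha = \langle S_\alpha, S_{-\alpha} \rangle$, and let $V_\alpha^\pm \subset S^\pm$ be generated by the $S_{\pm\beta}$ with $\beta$ positive and different from $\alpha$. By (\ref{E-Comm}), $M_\alpha$ normalizes $V_\alpha^+$ and $V_\alpha^-$, and so $S^\pm = S_{\pm\alpha}V_\alpha^\pm$. Thus $M_\alpha$ acts by conjugation on the finite set $V_\alpha^+ \cup V_\alpha^-$. This set generates $S$ by Lemma \ref{L-Roots}(iii), so the kernel of the action lies in $Z$. Hence $M_\alpha Z/Z$ is finite.

We can therefore choose $n \geq 1$ such that $M_\alpha Z = (S_\alpha S_{-\alpha})^n Z$ for every simple root $\alpha$, where the exponent denotes an $n$-fold product of sets. Then
$$
(S^+S^-)^n Z = (S_\alpha S_{-\alpha})^n (V_\alpha^+ V_\alpha^-)^n Z = M_\alpha (V_\alpha^+ V_\alpha^-)^n Z.
$$
So the set on the left is stable under left multiplication by every $M_\alpha$. These groups generate $S$, so the set is all of $S$, and $S/Z$ is finite. By Schur's theorem, $(S,S)$ is finite. The abelian group $S/(S,S)$ is generated by finitely many finite subgroups, so it is finite as well.
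\end{proof}

\section{Proofs of Theorems \ref{T-Main} and \ref{T-Rel}}\label{S-5}

We keep the notation of \S\ref{S-4}, and let $F \colon \Gamma \to G(B)$ be induced by $f$.

\begin{proof}[Proof of Theorem \ref{T-Main}]
By Lemma \ref{L-Mono}, $B$ is generated by one element. This is the only use of the hypothesis on $R$. Proposition \ref{P-Int} and (\ref{E-B}) provide a morphism $\sigma \colon G(B) \to GL_m(K)$ with $\sigma(F(e_\alpha(r))) = u_\alpha(r)$. For $z \in \Gamma$, put
$$
\tau(z) = \rho(z)\,\sigma(F(z))^{-1}.
$$
By Lemma \ref{L-Log}, every $d_\alpha(a)$ commutes with every $u_\beta(b)$. Therefore
$$
\tau\bigl( e_{\alpha_1}(r_1) \cdots e_{\alpha_n}(r_n) \bigr) = d_{\alpha_1}(r_1) \cdots d_{\alpha_n}(r_n).
$$
So $\tau$ is a representation, and by Lemma \ref{L-Finite} its kernel $\Delta$ has finite index in $\Gamma$. On $\Delta$ we have $\rho = \sigma \circ F$, which is a standard description.

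We turn to (Z). The closure of $F(\Gamma)$ contains every $e_\alpha(B)$, so its Lie algebra is $\g \otimes B$. As $G(B)$ is connected, $F(\Gamma)$ is dense in $G(B)$, and so is $F(\Delta)$. Hence the closure of $\rho(\Delta)$ is $\sigma(G(B))$. This group is connected and of finite index in $H$, so it equals $H^\circ$.

The kernel of the differential $d\sigma$ is a $\g$-submodule of $\g \otimes B$. Since $\g$ is simple, it equals $\g \otimes J$ for a subspace $J \subset B$. We have $d\sigma(X_\alpha \otimes b) = x_\alpha(b)$, so $J = 0$ by (\ref{E-B}). Thus $\Lie H^\circ \simeq \g \otimes B$, and this Lie algebra has trivial center. So $Z(H^\circ)$ is finite, and it meets the torsion-free group $U$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Rel}]
It suffices to show that $B$ is again generated by one element. Let $B_0$ be the subalgebra of $B$ spanned by the image of $k$, let $J$ be its nilradical, and let $\fs$ be the Lie algebra generated by the spaces $x_\alpha(B_0)$. Let $H_0$ be the Zariski closure of the image of $E(\Phi,k)$ in $GL_m(K)$. By complete reducibility, $\Lie H_0$ is reductive. For $c \in k$ we have $u_\alpha(c) \in H_0$, so $\fs \subset \Lie H_0$. Moreover, $u_\alpha(c)$ normalizes $\fs$ and $d_\alpha(c)$ centralizes it, so $\fs$ is an ideal of $\Lie H_0$.

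Now apply Lemma \ref{L-Central} to $B_0$. The resulting perfect Lie algebra $\fl$ maps onto $\fs$ by the second projection. So $\fs$ is a perfect ideal of a reductive Lie algebra, hence semisimple. The solvable ideal $p^{-1}(\g \otimes J)$ of $\fl$ therefore maps to zero in $\fs$. Thus $x_\alpha(J) = 0$ for all $\alpha$, and $J = 0$ by (\ref{E-B}). It follows that $B_0$ is spanned by idempotents, so every $K$-linear derivation $B \to K$ vanishes on $B_0$. The derivations constructed in the proof of Lemma \ref{L-Mono} then lie in $\Der^g_k(R,K)$, and that proof applies.
\end{proof}

\section{Examples}\label{S-6}

\begin{proof}[Proof of Corollary \ref{C-Main}]
Let $\delta \in \Der^g(R,K)$. If $a \in R$ is a root of a polynomial $q \in \Z[T]$ without multiple roots, then $q'(g(a))\delta(a) = 0$ and $q'(g(a)) \neq 0$, so $\delta(a) = 0$. If $R$ is a localization of $\mathcal{O}[X]$, it follows that $\delta$ kills $\mathcal{O}$ and is determined by $\delta(X)$. If $R$ is the coordinate ring of a smooth affine curve over a number field $k$, it follows that $\Der^g(R,K) = {\rm Hom}_R(\Omega^1_{R/k},K)$. This space has dimension $1$ because $\Omega^1_{R/k}$ is locally free of rank $1$. In both cases Theorem \ref{T-Main} applies.
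\end{proof}

For $n \geq 3$, the group $SL_n(\Z[X])$ is generated by elementary matrices \cite[Corollary 6.6]{Sus}, so we recover the principal example of \cite{Curves}. The corollary also covers $E(\Phi,\Z[X])$ for $\Phi$ of type $\mathsf{B}_\ell$, $\mathsf{C}_\ell$, $\mathsf{F}_4$ and $\mathsf{G}_2$, which the invertibility assumptions of \cite{Curves} exclude.

\begin{thebibliography}{99}

\bibitem{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, {\it Solution of the congruence subgroup problem for $SL_n$ $(n \geq 3)$ and $Sp_{2n}$ $(n \geq 2)$}, Publ. Math. IH\'ES {\bf 33} (1967), 59--137.

\bibitem{BM} S.~Berman, R.V.~Moody, {\it Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. {\bf 108} (1992), 323--347.

\bibitem{Bo} A.~Borel, {\it Linear Algebraic Groups}, 2nd ed., GTM 126, Springer, 1991.

\bibitem{KS} M.~Kassabov, M.~Sapir, {\it Nonlinearity of matrix groups}, J. Topol. Anal. {\bf 1} (2009), 251--260.

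\bibitem{Kas} C.~Kassel, {\it K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra {\bf 34} (1984), 265--275.

\bibitem{KL} C.~Kassel, J.-L.~Loday, {\it Extensions centrales d'alg\`ebres de Lie}, Ann. Inst. Fourier {\bf 32} (1982), no.~4, 119--142.

\bibitem{IR} I.A.~Rapinchuk, {\it On linear representations of Chevalley groups over commutative rings}, Proc. London Math. Soc. (3) {\bf 102} (2011), 951--983; arXiv:1005.0422.

\bibitem{Curves} I.A.~Rapinchuk, {\it On abstract homomorphisms of Chevalley groups over the coordinate rings of affine curves}, Transform. Groups {\bf 24} (2019); arXiv:1605.03147. (We follow the numbering of the arXiv version.)

\bibitem{Seg} D.~Segal, {\it Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem{Sh} D.K.~Shenfeld, {\it On semisimple representations of universal lattices}, Groups Geom. Dyn. {\bf 4} (2010), 179--193.

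\bibitem{Stb1} R.~Steinberg, {\it Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem{Stb2} R.~Steinberg, {\it Some consequences of the elementary relations in $SL_n$}, in: Finite Groups -- Coming of Age, Contemp. Math. {\bf 45}, AMS, 1985, 335--350.

\bibitem{Sus} A.A.~Suslin, {\it On the structure of the special linear group over polynomial rings}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 41} (1977), 235--252.

\bibitem{Tav} O.I.~Tavgen, {\it Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 54} (1990), 97--122.

\bibitem{VSS} N.A.~Vavilov, A.V.~Smolensky, B.~Sury, {\it Unitriangular factorisations of Chevalley groups}, arXiv:1107.5414.

\end{thebibliography}

\end{document}
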